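\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Bell nonlocality of strongly dephased electron-hole pairs with any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the entangled electron-hole pairs produced by a tunnel barrier remain Bell nonlocal under arbitrarily strong dephasing. The answer holds for any number of channels, any mixing, all Bell inequalities and all generalized measurements. It depends on a single integer, the diameter $D$ of the graph that links a hole channel to an electron channel whenever their pair amplitude is nonzero. For $D\le 2$ strong dephasing makes the pair separable. For $3\le D\le 5$ the pair stays entangled and steerable, but acquires a local hidden-variable model for all measurements. For $D\ge 6$ it violates the CHSH inequality at any dephasing strength, even if all channels are connected by mixing. For a maximally entangled two-channel pair we also show that no Bell test can lower the CHSH threshold on the coherence by more than a factor of three, however weak the mixing.

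\medskip
\noindent{\bf Keywords:} Entanglement, Bell inequality, Local hidden variables, Dephasing
\end{abstract}

\section{Introduction}

Tunneling between two Fermi seas creates electron-hole pairs that are entangled in the channel index \cite{Bee03}. In a conductor this entanglement has to compete with random phase shifts. Van Velsen, Kindermann, and Beenakker \cite{Vel03} studied the competition for a maximally entangled pair with two channels on each side, and found two kinds of behavior. If the barrier does not mix the channels, the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{Cla69} is violated by any remaining coherence (see also Ref.\ \cite{Sam03}). If it does, first the violation and then the entanglement disappear at finite dephasing. That analysis leaves open what happens with more channels or unequal transmissions, and whether a better Bell test could succeed where CHSH fails.

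Later work gives partial answers. Two entangled qubits become separable at finite dephasing precisely when none of their four populations vanishes \cite{Hua07}. The CHSH violation of dephased qubits has been computed in various situations \cite{Kof08,LoF15}. It was recently shown that coherence between the support and the kernel of a rank-deficient conditional state implies steering \cite{Zha26a}, a property intermediate between entanglement and Bell nonlocality \cite{Wis07} (see also Ref.\ \cite{Son26}). None of these results decides whether an entangled state that satisfies CHSH is local.

To decide this one needs a hidden-variable model \cite{Wer89} that covers all positive-operator-valued measures (POVMs) \cite{Bar02}. Most such models rely on the absence of steering, for which the exact criterion is now known for two qubits with maximally mixed marginals \cite{Jev15,Ngu16,Zha26b}. Steerable states that are local for all POVMs have been obtained by special constructions \cite{Qui15}, and very recently for isotropic noise up to the projective threshold \cite{Zha26c}. Dephasing poses a different problem. It leaves vanishing populations at zero, so a model must reproduce events of arbitrarily small probability without the help of white noise.

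Here we construct such a model, and use it to classify the limit of strong dephasing completely. The two cases of Ref.\ \cite{Vel03} turn out to be the extremes of a classification with three cases. We describe dephasing by an average over phases, as in that work, and consider Bell tests on one pair at a time.

\section{Description of the multi-channel entangler}

The barrier has $N\times N$ reflection and transmission matrices $r$ and $t$. Let $a_i^\dagger$ and $b_j^\dagger$ create outgoing electrons at the left and right. At an energy where all incoming channels at the left are filled, the outgoing state is
\begin{equation}
\prod_n\Bigl(\sum_i r_{in}a_i^\dagger+\sum_j t_{jn}b_j^\dagger\Bigr)|{\rm vac}\rangle
={\rm Det}\,r\,\Bigl(1+\sum_{ij}(tr^{-1})_{ji}\,b_j^\dagger a_i+O(t^2)\Bigr)\prod_n a_n^\dagger|{\rm vac}\rangle .
\end{equation}
The first-order term is the pair $\sum_{ij}\gamma_{ij}|ij\rangle$, with a hole in channel $i$ and an electron in channel $j$. The amplitude matrix is $\gamma\propto(tr^{-1})^{\rm T}$, normalized by ${\rm Tr}\,\gamma\gamma^\dagger=1$. For $N=2$ this is the matrix $\sigma_y r\sigma_y t^{\rm T}$ of Ref.\ \cite{Bee03}. Every matrix $\gamma$ can occur. It is proportional to a unitary matrix if the transmission eigenvalues are equal.

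Random phases $\phi_i$ at the left and $\psi_j$ at the right produce the mixed state
\begin{equation}
\rho_{ij,kl}=\gamma_{ij}\gamma^*_{kl}\,\Gamma_{ij,kl},\qquad
\Gamma_{ij,kl}=\bigl\langle e^{i(\psi_j-\phi_i-\psi_l+\phi_k)}\bigr\rangle .
\end{equation}
The phases may be correlated in any way. We assume only that the dephasing is incomplete, meaning that no $\Gamma_{ij,kl}$ is exactly zero. We denote by $\eta$ the largest $|\Gamma_{ij,kl}|$ with $(ij)\ne(kl)$, so strong dephasing corresponds to small $\eta$.

We associate a bipartite graph with $\gamma$. Left channel $i$ and right channel $j$ are joined by an edge if $\gamma_{ij}\neq0$, and channels without any edge are discarded. The set of neighbors of $i$ is ${\cal N}(i)$. The distance $d$ between two channels is the number of edges in a shortest path between them. The diameter $D$ is the largest distance, with $D=\infty$ for a disconnected graph. If there are $M$ edges $e=(ij)$, we define
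\begin{equation}
p=\min_e\rho_{e,e},\qquad \Delta=\sum_{e<e'}|\rho_{e,e'}|\le\tfrac12(M-1)\,\eta .
\end{equation}
Dephasing does not affect $p>0$, while $\Delta\to0$ for $\eta\to0$. We call $\rho$ {\em local} if one hidden-variable model reproduces its statistics for all POVMs on both sides, with any finite number of outcomes.

We will prove the following.
\begin{itemize}
\item[(A)] If $D\le2$, then $\rho$ is separable for $\Delta\le p$.
\item[(B)] If $3\le D\le5$, then $\rho$ is local for $\Delta\le p/K$, where $K$ is a numerical constant independent of $N$ and $\gamma$. Nevertheless $\rho$ is entangled, steerable in both directions, and nonlocal after local filtering, for every $\eta>0$.
\item[(C)] If $D\ge6$, then $\rho$ violates the CHSH inequality for every $\eta>0$.
\end{itemize}
In particular, {\em some Bell inequality is violated at arbitrarily strong dephasing if and only if $D\ge6$}.

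\section{Calculation of the entanglement and the Bell violation}

We start with $D\le2$, which means that all left channels are joined to all right channels. Take two edges $(ij)$ and $(kl)$. If they share a channel, then $|ij\rangle+e^{i\chi}|kl\rangle$ is a product vector. If they do not, we average the projector onto
\begin{equation}
(|i\rangle+e^{i\beta}|k\rangle)\otimes(|j\rangle+e^{i\chi-i\beta}|l\rangle)
\label{sep}
\end{equation}
over $\beta$. In both cases we get a separable operator whose only coherence is between $|ij\rangle$ and $|kl\rangle$. This coherence has modulus one and an arbitrary phase, and the populations are at most one. Subtracting these operators from $\rho$, with weights $|\rho_{e,e'}|$, leaves a diagonal matrix with entries at least $p-\Delta$. This proves (A).

Next we take $D\ge6$. There are then two channels on the same side, say $i$ and $k$ at the left, with $d(i,k)\ge6$. Choose $j\in{\cal N}(i)$ and $l\in{\cal N}(k)$. Let ${\cal R}$ be the set of left channels within distance 2 of $i$. It contains every neighbor of ${\cal N}(i)$ and no neighbor of ${\cal N}(k)$.

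At the left we measure the projectors $A_0$ onto the channels in ${\cal R}$ and $A_1$ onto $(|i\rangle+e^{i\chi}|k\rangle)/\sqrt2$. At the right we rotate within a two-dimensional subspace, as in the proof of Gisin's theorem \cite{Gis92}. The projector $B_0$ is onto the channels in ${\cal N}(i)$, with $|j\rangle$ replaced by $\cos\theta|j\rangle+\sin\theta|l\rangle$. The projector $B_1$ is onto the channels in ${\cal N}(k)$, with $|l\rangle$ replaced by $\cos\theta|l\rangle+\sin\theta|j\rangle$. The CHSH parameter of the observables $2A_0-1$, $2A_1-1$ and $2B_0-1$, $1-2B_1$ is
\begin{equation}
{\cal E}=2+4\bigl\langle A_1(B_0+B_1-1)-A_0B_1-(1-A_0)B_0\bigr\rangle .
\end{equation}
On the channels ${\cal N}(i)\cup{\cal N}(k)$, which are the only ones that accompany $A_1$, one has $B_0+B_1-1=(|j\rangle\langle l|+|l\rangle\langle j|)\sin2\theta$. With the best choice of $\chi$ the first term is therefore $|\rho_{ij,kl}|\sin2\theta$. The defining property of ${\cal R}$ gives $\langle A_0B_1\rangle=q_j\sin^2\theta$ and $\langle(1-A_0)B_0\rangle=q_l\sin^2\theta$, where $q_j=\sum_a|\gamma_{aj}|^2$. Maximizing over $\theta$, and writing $q=q_j+q_l$, we find
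\begin{equation}
{\cal E}=2+2\Bigl(\sqrt{q^2+4|\rho_{ij,kl}|^2}-q\Bigr)>2 .
\label{viol}
\end{equation}
This proves (C). For a Bell state $q=1$ and $|\rho_{ij,kl}|=\eta^2/2$, and we recover the value $2\sqrt{1+\eta^4}$ of Refs.\ \cite{Vel03,Sam03}.

Finally we take any $D\ge3$. There are then channels $i,l$ with $\gamma_{il}=0$, and we choose $j\in{\cal N}(i)$ and $k\in{\cal N}(l)$. In the partial transpose of $\rho$, the block spanned by $|il\rangle$ and $|kj\rangle$ has a zero on the diagonal and an off-diagonal element of modulus $|\rho_{ij,kl}|>0$. Hence $\rho$ is entangled \cite{Per96}.

Steering follows by the boundary mechanism of Ref.\ \cite{Zha26a}. We give the short argument for completeness. Projection of the hole onto $\cos\theta|i\rangle+\sin\theta|k\rangle$ leaves the electron in an unnormalized state $\zeta$ with
\[
\zeta_{ll}=\rho_{kl,kl}\sin^2\theta,\qquad |\zeta_{jl}|=|\rho_{ij,kl}|\,\theta+O(\theta^2).
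\]
Without steering, $\zeta$ would be part of a fixed ensemble of states $\varsigma$, each obeying $|\varsigma_{jl}|\le\sqrt{\varsigma_{ll}}$. Let $\mu_\epsilon$ be the weight of the states with $0<\varsigma_{ll}\le\epsilon$. Applying the Cauchy-Schwarz inequality to those states gives $|\zeta_{jl}|\le\sqrt{\mu_\epsilon\zeta_{ll}}+\zeta_{ll}/\sqrt\epsilon$. We divide by $\theta$, let $\theta\to0$ and then $\epsilon\to0$, and obtain the contradiction $\rho_{ij,kl}=0$. The other direction is the same.

For the filtering \cite{Pop95}, keep only the channels $i,k$ and $j,l$, and attenuate $k$ and $j$ by a factor $\epsilon$. The amplitudes on $(ij)$ and $(kl)$ are multiplied by $\epsilon$, and that on $(kj)$ by $\epsilon^2$. For $\epsilon\to0$ the normalized state tends to a state on two disjoint edges, which violates CHSH by Eq.\ (\ref{viol}). By continuity so does the filtered state for small $\epsilon$. Of statement (B), only the locality remains to be shown.

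\section{Construction of the hidden-variable model}

We use functions of the outcome $x$ of the left POVM $\{E_x\}$ that may depend on this POVM but not on the right one, and likewise for the right POVM $\{E'_y\}$. We write $[H]=\sum_xH(x)$, and $\delta_x$ for the unit mass at $x$. A {\em response} is a function $\omega\ge0$ whose total weight $[\omega]$ does not depend on the POVM. We write $X\succeq0$ if $X(x,y)$ is a sum or integral of products $\omega\otimes\omega'$ of responses, with finite total weight. The label of the product is the hidden variable. Thus $\rho$ is local if its joint probabilities satisfy $P\succeq0$.

The basic responses are $u_a(x)=\langle a|E_x|a\rangle$ and $v_b(y)=\langle b|E'_y|b\rangle$, both of weight one. In terms of these,
\begin{equation}
P=\sum_{(ab)}\rho_{ab,ab}\,u_a\otimes v_b+\sum_{(ij)<(kl)}2\,{\rm Re}\,\bigl(\rho_{ij,kl}\,F\otimes F'\bigr),
\label{Pdef}
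\end{equation}
where the sums run over edges, $F(x)=\langle k|E_x|i\rangle$ and $F'(y)=\langle l|E'_y|j\rangle$. We put $P_0=\sum_{(ab)}u_a\otimes v_b$ and call $X$ {\em admissible} if $X+CP_0\succeq0$ for some numerical constant $C$.

It suffices to show that each term in the second sum, divided by $|\rho_{ij,kl}|$, is admissible, say with constant $K$. Then $P-(p-K\Delta)P_0\succeq0$, which proves (B). If the two edges share a channel, admissibility follows from the product vector used for (A). Otherwise $[F]=[F']=0$, while $|F|^2\le u_iu_k$ and $|F'|^2\le v_jv_l$ by positivity. Taking real and imaginary parts, we are left to prove that $f\otimes g$ is admissible for real functions with
\begin{equation}
[f]=[g]=0,\qquad |f|\le\sqrt{u_iu_k},\qquad |g|\le\sqrt{v_jv_l}.
\label{fg}
\end{equation}
The assumption $D\le5$ enters through $d(i,k)\le4$ and $d(j,l)\le4$.

\subsection*{Two elementary models}

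The first model uses a shared random phase. Let $H,H'$ be complex, with $[H]=[H']=0$, and bounded by responses, $|H|\le\omega$ and $|H'|\le\omega'$. Averaging $(\omega+{\rm Re}\,e^{i\beta}H)\otimes(\omega'+{\rm Re}\,e^{-i\beta}H')$ over $\beta$ shows that
\begin{equation}
2\,\omega\otimes\omega'+{\rm Re}\,(H\otimes H')\succeq0 .
\label{model1}
\end{equation}

The second model uses rare events in which both outcomes are changed at once. Let $[\omega]=[\omega']=1$, and let $w_\lambda\ge0$ be fixed weights with finite sum $W$. Suppose that $H_\lambda,H'_\lambda\ge0$ satisfy
\begin{equation}
[H_\lambda]\le c,\quad [H'_\lambda]\le c,\quad \sum_\lambda w_\lambda H_\lambda\le c\,\omega,\quad \sum_\lambda w_\lambda H'_\lambda\le c\,\omega'
\label{cond}
\end{equation}
for a constant $c$. Then
\begin{equation}
c^2(W+2)\,\omega\otimes\omega'+\sum_\lambda w_\lambda\,(H_\lambda-[H_\lambda]\omega)\otimes(H'_\lambda-[H'_\lambda]\omega')\succeq0 .
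\label{model2}
\end{equation}
To see this, put $h_\lambda=(H_\lambda-[H_\lambda]\omega)/c$ and $\bar h=\sum_\lambda w_\lambda h_\lambda$, and similarly at the right. By Eq.\ (\ref{cond}), $\omega+h_\lambda$ and $\omega-\bar h$ are responses of weight one. The left-hand side of Eq.\ (\ref{model2}) equals $c^2$ times
\[
\sum_\lambda w_\lambda(\omega+h_\lambda)\otimes(\omega'+h'_\lambda)+(\omega-\bar h)\otimes\omega'+\omega\otimes(\omega'-\bar h') .
\]

\subsection*{Decomposition by scale}

For each outcome with $f(x)\ne0$, let $n(x)$ be an integer nearest to $\log_2\sqrt{u_k/u_i}$. Define $m(y)$ in the same way from $v_l/v_j$. Eq.\ (\ref{fg}) then gives
\begin{equation}
2^{-n}|f|\le\sqrt2\,u_i,\quad 2^{n}|f|\le\sqrt2\,u_k,\quad
2^{-m}|g|\le\sqrt2\,v_j,\quad 2^{m}|g|\le\sqrt2\,v_l .
\label{scale}
\end{equation}
We split $f=f_+-f_-$ into its positive and negative parts and pair them up:
\begin{equation}
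f=\sum_{x,x'}\pi(x,x')(\delta_x-\delta_{x'}),\qquad \pi(x,x')=\frac{f_+(x)f_-(x')}{[f_+]} .
\end{equation}
Each pair is assigned the scale $s(x,x')=\max(|n(x)|,|n(x')|)$. The marginals of $\pi$ are $f_\pm$, so Eq.\ (\ref{scale}) implies
\begin{equation}
\sum_{x,x'}2^{s}\pi\le[\,2^{|n|}|f|\,]\le2\sqrt2,\qquad
\sum_{x,x'}2^{-s}\pi\,(\delta_x+\delta_{x'})\le2^{-|n|}|f|\le\sqrt2\,\mu ,
\label{budget}
\end{equation}
with $\mu=\min(u_i,u_k)$. At the right we define $\pi'(y,y')$ and $s'(y,y')$ from $g$, with the corresponding bounds.

We attach to a pair of outcomes $x,y$ the two products
\begin{equation}
Q_0(x,y)=(\delta_x-u_i)\otimes(\delta_y-v_j),\qquad Q_1(x,y)=(\delta_x-u_k)\otimes(\delta_y-v_l).
\end{equation}
We also define $\sigma(x,y)=0$ if $n(x)+m(y)\le0$, and $\sigma(x,y)=1$ otherwise. This index tells which of the edges $(ij)$ and $(kl)$ is the more likely source of the two outcomes.

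The product $f\otimes g$ is a sum of terms $\pi\pi'(\delta_x-\delta_{x'})\otimes(\delta_y-\delta_{y'})$. For $s\le s'$ we write
\begin{equation}
(\delta_x-\delta_{x'})\otimes(\delta_y-\delta_{y'})=(\delta_x-\delta_{x'})\otimes(\delta_y-v_j)+(\delta_{x'}-\delta_x)\otimes(\delta_{y'}-v_j).
\label{split}
\end{equation}
To the first part we apply the identity
\begin{equation}
(\delta_x-\delta_{x'})\otimes(\delta_y-v_j)=-Q_\sigma(x',y)+Q_\sigma(x,y)+\sigma\,(\delta_x-\delta_{x'})\otimes(v_l-v_j).
\label{ident}
\end{equation}
It holds for both $\sigma=0$ and $\sigma=1$, and we choose $\sigma=\sigma(x',y)$. The second part of Eq.\ (\ref{split}) is treated in the same way, with primed and unprimed outcomes interchanged. For $s>s'$ we use the mirror images of these formulas, with left and right interchanged.

In every case the two terms with a minus sign are $-Q_{\sigma(x',y)}(x',y)$ and $-Q_{\sigma(x,y')}(x,y')$. Summed over all pairs, they give
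\begin{equation}
X_1=-\sum_{x,y}\bigl(f_-(x)g_+(y)+f_+(x)g_-(y)\bigr)\,Q_{\sigma(x,y)}(x,y).
\end{equation}
The other two terms of Eq.\ (\ref{ident}) give
\begin{align}
X_2&=\sum_{s\le s'}\pi(x,x')\pi'(y,y')\,Q_{\sigma(x',y)}(x,y),\\
X_3&=\sum_{s\le s'}\pi(x,x')\pi'(y,y')\,\sigma(x',y)\,(\delta_x-\delta_{x'})\otimes(v_l-v_j).
\end{align}
Thus $f\otimes g$ is the sum of $X_1$ and four copies of $X_2+X_3$. The copies are related by $(f,g)\to(-f,-g)$ and by the interchange of left and right. The two mirror copies have a strict inequality between the scales, which does not affect the bounds below. It remains to show that $X_1$, $X_2$ and $X_3$ are admissible.

\subsection*{Admissibility of the three terms}

The terms of $X_1$ with $\sigma=0$ are sorted by the value $z=-(n+m)\ge0$. For the part containing $f_-g_+$ we have
\begin{equation}
\sum_{n+m\le0}f_-(x)g_+(y)\,Q_0(x,y)=\sum_{z=0}^\infty2^{-z}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{i\alpha z}H_\alpha\otimes H'_\alpha ,
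\end{equation}
where
\[
H_\alpha=\sum_x2^{-n}e^{i\alpha n}f_-(x)(\delta_x-u_i),\qquad
H'_\alpha=\sum_y2^{-m}e^{i\alpha m}g_+(y)(\delta_y-v_j).
\]
These functions sum to zero. By Eq.\ (\ref{scale}), $|H_\alpha|\le2\sqrt2\,u_i$ and $|H'_\alpha|\le2\sqrt2\,v_j$. Since $(ij)$ is an edge and the whole expression is real, Eq.\ (\ref{model1}) shows that it is admissible with either sign. The terms with $\sigma=1$ are sorted by $z=n+m\ge1$. They are treated in the same way, with factors $2^n,2^m$ and the edge $(kl)$. The part containing $f_+g_-$ is identical. Hence $X_1$ is admissible.

For $X_2$ we use Eq.\ (\ref{model2}). The hidden variable is a pair of integers $\lambda=(s,\nu)$ with $|\nu|\le s$, and its weight is $w_\lambda=4^{-s}$. The total weight $W=\sum_s(2s+1)4^{-s}$ is finite. For the terms with $\sigma=0$ we take $\omega=u_i$, $\omega'=v_j$ and
\begin{equation}
H_\lambda=2^s\!\!\sum_{\substack{s(x,x')=s\\ n(x')=\nu}}\!\!\pi(x,x')\,\delta_x,\qquad
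H'_\lambda=2^s\!\!\sum_{\substack{s'(y,y')\ge s\\ \nu+m(y)\le0}}\!\!\pi'(y,y')\,\delta_y .
\label{Hdef}
\end{equation}
The sum in Eq.\ (\ref{model2}) then reproduces these terms exactly. By Eq.\ (\ref{budget}) we have $[H_\lambda]\le2\sqrt2$ and $\sum_\lambda w_\lambda H_\lambda\le\sqrt2\,\mu\le\sqrt2\,u_i$. Because $s\le s'$, we also have $[H'_\lambda]\le2\sqrt2$. To check the last condition in Eq.\ (\ref{cond}), note that an outcome $y$ contributes only if $-s\le\nu\le-m(y)$. This allows at most $s-m+1$ values of $\nu$, so
\begin{equation}
\sum_\lambda w_\lambda H'_\lambda\le g_+\sum_{s\ge m}2^{-s}(s-m+1)=4\cdot2^{-m}g_+\le4\sqrt2\,v_j .
\end{equation}
For the terms with $\sigma=1$ we take $\omega=u_k$ and $\omega'=v_l$, and impose $\nu+m(y)>0$ in $H'_\lambda$. There are now at most $s+m$ values of $\nu$, and
\begin{equation}
\sum_\lambda w_\lambda H'_\lambda\le g_+\sum_{s\ge-m}2^{-s}(s+m)=2\cdot2^{m}g_+\le2\sqrt2\,v_l .
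\end{equation}
The other bounds are unchanged. Hence $X_2$ is admissible.

The diameter matters only for $X_3$. With the same labels and weights,
\begin{equation}
X_3=\sum_\lambda w_\lambda c_\lambda\,(H_\lambda-\tilde H_\lambda)\otimes(v_l-v_j).
\end{equation}
Here $\tilde H_\lambda$ is $H_\lambda$ with $\delta_x$ replaced by $\delta_{x'}$. It obeys the same bounds, and $[\tilde H_\lambda]=[H_\lambda]$. The number $c_\lambda\le2\sqrt2$ is the weight $[H'_\lambda]$ for $\sigma=1$, which depends on the right POVM only.

Since $d(i,k)\le4$, there are channels $j'\in{\cal N}(i)$ and $l'\in{\cal N}(k)$ that coincide or have a common neighbor. We write
\[
v_l-v_j=(v_l-v_{l'})+(v_{l'}-v_{j'})+(v_{j'}-v_j).
\]
Each nonzero step is of the form $v_b-v_{b'}$, where $b$ and $b'$ lie in ${\cal N}(i)\cup{\cal N}(k)$ and have a common neighbor $a$. For such a step we choose
\begin{equation}
\omega=\mu+(1-[\mu])\,u_a,\qquad \omega'=\tfrac12(v_b+v_{b'}).
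\end{equation}
Both are responses of weight one. Now $P_0=\sum_bU_b\otimes v_b$, with $U_b=\sum_{a'\in{\cal N}(b)}u_{a'}$. Both $\mu$ and $u_a$ are bounded by $U_b$ and by $U_{b'}$. Therefore $U_b-\omega/2$ and $U_{b'}-\omega/2$ are responses, and $P_0-\omega\otimes\omega'\succeq0$. Furthermore,
\begin{align}
c_\lambda(H_\lambda-\tilde H_\lambda)\otimes(v_b-v_{b'})={}&(H_\lambda-[H_\lambda]\omega)\otimes2c_\lambda(v_b-\omega')\nonumber\\
&+(\tilde H_\lambda-[\tilde H_\lambda]\omega)\otimes2c_\lambda(v_{b'}-\omega').
\end{align}
Each term on the right has the form required in Eq.\ (\ref{model2}), with $2c_\lambda v_b$ or $2c_\lambda v_{b'}$ in the role of $H'_\lambda$. The conditions (\ref{cond}) hold with a numerical constant, because $\mu\le\omega$ and $v_b,v_{b'}\le2\omega'$. Hence $X_3$ is admissible. Its mirror copies use $d(j,l)\le4$ instead. This completes the proof of (B).

\section{Calculation of the two-channel threshold}

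We return to the state of Ref.\ \cite{Vel03}. Up to local phases it has $\gamma_{11}=\gamma_{22}=2^{-1/2}\cos\xi$ and $\gamma_{12}=-\gamma_{21}=2^{-1/2}\sin\xi$, and each side is dephased independently by a factor $\eta$. We may take $0<\xi\le\pi/4$, and we abbreviate $\tau=\tan\xi$. In this notation the CHSH threshold found there is
\begin{equation}
\eta_{\cal E}=\frac{\sqrt{2\tau}}{1+\tau}.
\end{equation}
Let $\eta_{\rm B}$ be the largest value below which the state is local. Clearly $\eta_{\rm B}\le\eta_{\cal E}$. We now bound it from below.

The density matrix can be written as
\begin{equation}
\rho=(1-2\eta)\rho_0+\eta(\rho_L+\rho_R)+\tfrac12\eta^2\bigl(\cos^2\xi\,|11\rangle\langle22|-\sin^2\xi\,|12\rangle\langle21|+{\rm H.c.}\bigr).
\end{equation}
Here $\rho_0$ is fully dephased. The states $\rho_L$ and $\rho_R$ are fully dephased on one side and untouched on the other, so they are separable. By Eq.\ (\ref{sep}), the coherence between $|12\rangle$ and $|21\rangle$ becomes local upon adding $\frac12\eta^2\sin^2\xi\,P_0$, where now $P_0=(u_1+u_2)\otimes(v_1+v_2)$.

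For the coherence between $|11\rangle$ and $|22\rangle$ we use a Fourier representation that is standard in the theory of Schur multipliers \cite{Bha07},
\begin{equation}
1=\int_{-\infty}^\infty d\alpha\,\frac{(z+z^{-1})\,z^{i\alpha}}{4\cosh(\pi\alpha/2)},\qquad z>0 .
\end{equation}
We substitute $z=\kappa\varrho(x)\varrho'(y)$, with $\varrho=\sqrt{u_2/u_1}$, $\varrho'=\sqrt{v_2/v_1}$ and a constant $\kappa>0$, and multiply by $F(x)F'(y)$. We then apply the linear maps $H\to H-[H]u_1$ and $H'\to H'-[H']v_1$, which leave $F$ and $F'$ unchanged. The result is
\begin{equation}
F\otimes F'=\int_{-\infty}^\infty\frac{\kappa^{i\alpha}\,d\alpha}{4\cosh(\pi\alpha/2)}\bigl(\kappa\,H_+\otimes H'_++\kappa^{-1}H_-\otimes H'_-\bigr),
\end{equation}
with $H_\pm=F\varrho^{\pm1+i\alpha}-[F\varrho^{\pm1+i\alpha}]\,u_1$ and similarly for $H'_\pm$. These functions vanish where $u_1=u_2=0$, and $F\varrho^{\pm1+i\alpha}$ is understood to be zero where $F=0$.

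From $|F|^2\le u_1u_2$ we get $|H_+|\le u_1+u_2$ and $|H_-|\le2u_1$. The weight function in the integral has total weight $1/2$. We apply Eq.\ (\ref{model1}) and average over the interchange $1\leftrightarrow2$, to find
\begin{equation}
2\,{\rm Re}\,(F\otimes F')+2\kappa P_0+4\kappa^{-1}(u_1\otimes v_1+u_2\otimes v_2)\succeq0 .
\end{equation}
The state is local if the populations of $(1-2\eta)\rho_0$ suffice for both coherences. For the edges $(12),(21)$ and for the edges $(11),(22)$ this requires, respectively,
\begin{equation}
1-2\eta\ge\eta^2(1+2\kappa/\tau^2),\qquad 1-2\eta\ge\eta^2(\tau^2+2\kappa+4/\kappa).
\end{equation}
With $\kappa=\sqrt2\,\tau$, both conditions follow from $1-2\eta\ge\eta^2(4+2\sqrt2/\tau)$. We conclude that
\begin{equation}
\eta_{\cal E}\ \ge\ \eta_{\rm B}\ \ge\ \frac{1}{1+\sqrt{5+2\sqrt2/\tau}}\ \ge\ \tfrac13\,\eta_{\cal E}.
\label{thr}
\end{equation}
The last step uses $\sqrt{2\tau}\le\frac12+\tau$ and $\sqrt{10\tau+4\sqrt2}\le\frac52+2\tau$.

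\section{Discussion}

A maximally entangled two-channel pair has $D=2$ if the channels are mixed and $D=\infty$ if they are not. This is why only cases (A) and (C) appear in Ref.\ \cite{Vel03}, and why mixing seems fatal there.

A simple example shows all three cases. Let $\sqrt N\gamma$ be the product of two layers of nontrivial beam splitters. One layer couples the channels $(1,2),(3,4),\ldots$ and the other couples $(2,3),(4,5),\ldots$ The pair is maximally entangled. Its graph is a chain of $N+1$ groups of channels,
\[
\{1\}_R,\quad\{1,2\}_L,\quad\{2,3\}_R,\quad\{3,4\}_L,\quad\ldots,
\]
in which consecutive groups are completely joined. Hence $D=N$. Under strong dephasing the pair becomes separable for $N=2$. It stays entangled but becomes local for $N=3,4,5$. It keeps violating the CHSH inequality for $N\ge6$, although no subset of channels is decoupled from the rest.

The states in case (B) are local for all POVMs and yet violate CHSH after filtering, which is the genuine hidden nonlocality of Ref.\ \cite{Hir13}. They are also steerable in both directions, so they admit no model based on hidden quantum states. These properties need no tuning of the nonzero matrix elements. The proofs apply to every density matrix supported on a graph with $3\le D\le5$ whose coherences are nonzero and satisfy $K\Delta\le p$. The smallest example has two channels, unequal transmissions and one vanishing amplitude.

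For weak mixing of two channels, Ref.\ \cite{Vel03} found entanglement for $\eta>\eta_{\cal C}\simeq\xi$ and CHSH violation for $\eta>\eta_{\cal E}\simeq\sqrt{2\xi}$. Eq.\ (\ref{thr}) shows that the true onset of nonlocality scales as $\sqrt\xi$. This cannot be deduced from the exact steering criterion \cite{Jev15,Ngu16,Zha26b}, according to which the state is unsteerable if and only if the average of $|R\hat n|$ over unit vectors $\hat n$ is at most $1/2$. Here $R$ is the correlation matrix, with singular values close to $1-2\xi^2$, $\eta^2$ and $\eta^2$ for small $\xi$ and $\eta$. The steering threshold therefore obeys $\eta_{\rm S}^4\ln\eta_{\rm S}^{-2}\simeq2\xi^2$, so that $\eta_{\rm S}/\eta_{\cal E}\to0$ for $\xi\to0$. The gain over the steering bound is asymptotic, and at moderate $\xi$ that bound is numerically better than Eq.\ (\ref{thr}). We have not optimized $K$, and we have not determined whether $\eta_{\rm B}=\eta_{\cal E}$.

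In conclusion, the fate of an electron-hole pair under strong dephasing is fixed by the pattern of its nonzero amplitudes. Entanglement and steering survive if and only if $D\ge3$, and Bell nonlocality survives if and only if $D\ge6$. In this limit the CHSH inequality is a complete test: whenever it fails for all measurements, so does every other Bell inequality.

\end{document}
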